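\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Projective normality of nonsingular toric varieties\\
and the Hasse invariant in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Oda's conjecture on the projective normality of nonsingular toric
varieties is equivalent to the weak ordinarity, in characteristic two, of general
Calabi--Yau complete intersections in nonsingular toric Fano varieties. We do not
decide the conjecture. As an application we obtain weak ordinarity in every
characteristic for families of Calabi--Yau varieties of arbitrary dimension.
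\end{abstract}

\section*{Introduction}

An ample line bundle $L$ is {\it normally generated} if the ring
$\bigoplus_i\Gamma(L^{\otimes i})$ is generated in degree one. Oda's conjecture
\cite{Od} asserts that this always holds on a nonsingular projective toric variety.

The case of surfaces is due to Koelman \cite{K}. Ogata \cite{Og} treated 3-folds with
$H^0(L+2K_X)=0$. Dimension three was completed in 2026, first by a proof communicated
by Micha{\l}ek and then by a shorter proof of Curtis and Liu \cite{CL}. In higher
dimension Curtis, Le and Lowen \cite{CLL} treat combinatorial products of simplices.
Haase and Huang \cite{HH} give a recent account of the problem.

The aim of this work was to settle the conjecture in all dimensions, and we have
fallen short of it. We neither prove nor disprove the conjecture, and we establish no
essentially new case of it. What we prove is that it coincides with a question of
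arithmetic geometry.

Let $Z$ be a projective scheme of dimension $m\ge1$ over an algebraically closed field
of characteristic $p$, with $h^m(\cO_Z)=1$. We call $Z$ {\it weakly ordinary} if
Frobenius acts bijectively on $H^m(Z,\cO_Z)$. By Illusie \cite{I}, a general
Calabi--Yau complete intersection in projective space has this property.

\begin{thm}\label{t1}
The following statements are equivalent. In {\rm (3)--(5)}, the pair $(X,L)$ ranges
over all nonsingular toric Fano varieties of dimension at least three with $-K_X=2L$.
\begin{itemize}
\item[{\rm (1)}] Oda's conjecture holds in all dimensions.
\item[{\rm (2)}] If $P$ is a nonsingular lattice polytope and $2P$ has an interior
lattice point, then $P$ has two lattice points which lie on no common facet.
\item[{\rm (3)}] Over $\overline{\F}_2$, a general member of $|L|$ is Frobenius split.
\item[{\rm (4)}] Over $\overline{\F}_2$, the intersection of two general members of
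$|L|$ is weakly ordinary.
\item[{\rm (5)}] Some two sections of $L$ defined over $\F_2$ have an even number of
common zeros in $X(\F_2)$.
\item[{\rm (6)}] Let $X$ be any nonsingular toric Fano variety over an algebraically
closed field of any positive characteristic, and let $-K_X=L_1+\dots+L_s$ with all
$L_i$ ample and $s<\dim X$. Then the intersection of general members of
$|L_1|,\dots,|L_s|$ is weakly ordinary.
\end{itemize}
\end{thm}

In particular, weak ordinarity for all these families at the prime two implies it at
every prime. Theorem~\ref{t1} follows from a statement about a single monomial. We
write $x^w$ for a monomial in homogeneous coordinates.

\begin{thm}\label{t2}
Let $L_1,L_2$ be ample on a nonsingular projective toric variety, and let $x^w$ be a
section of $L_1+L_2$. There is a nonsingular toric Fano variety $X'$ of dimension at
least three, with $-K_{X'}=L'_1+L'_2$ and $L_i'$ ample, such that the following holds
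in characteristic two. The Hasse invariant of the complete intersections of type
$(L'_1,L'_2)$ is a bilinear form on $\Gamma(L'_1)\times\Gamma(L'_2)$ of rank
$$
4\sum_{u}\ \prod_j\binom{w_j}{u_j},
$$
where $x^u$ runs over the monomials of $\Gamma(L_1)$ dividing $x^w$. In particular the
Hasse invariant vanishes identically if and only if $x^w$ is not in the image of
$\Gamma(L_1)\otimes\Gamma(L_2)$.
\end{thm}

The ingredients are known. The variety $X'$ comes from the iterated wedge
construction \cite{BBCG}, which Haase and Melnikov \cite{HM} used to produce reflexive
polytopes. The formula for the Hasse invariant is the toric form of Fedder's criterion
\cite{Fe}. The point count is an instance of the congruence formula of Katz \cite{Ka}.
The partitions of the boundary which occur are nef partitions (see \cite{BN}). Our
contribution is to combine these into an equivalence.

In Section~\ref{s1} we fix notation. In Section~\ref{s2} we pass from a lattice point
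to a Fano variety. In Section~\ref{s3} we compute the action of Frobenius.
Section~\ref{s4} contains the proofs of both theorems, and Section~\ref{s5} an
application.

\section{Projective toric varieties}\label{s1}

We refer to \cite{CLS} for the facts in this section. Let $a_1,\dots,a_r\in\Z^\rho$
satisfy no nontrivial linear relation with nonnegative coefficients. For
$\alpha\in\Z^\rho$ set
$$
P(\alpha):=\{u\in\mathbb{R}^r_{\ge0};\ \textstyle\sum_j u_ja_j=\alpha\}.
$$
This is a polytope. Its vertices are the points $u$ for which the $a_j$ with $u_j>0$
are linearly independent.

\begin{dfn}
Let $\mathcal B$ be a nonempty family of subsets $B\subset\{1,\dots,r\}$ such that
each $(a_j)_{j\in B}$ is a $\Z$-basis of $\Z^\rho$. We say that $\alpha$ is
{\rm of type} $\mathcal B$ if the supports of the vertices of $P(\alpha)$ are exactly
the members of $\mathcal B$.
\end{dfn}

Let $\alpha$ be of type $\mathcal B$. The $u_j$ with $j\notin B$ are coordinates on
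the affine lattice $\{u\in\Z^r;\ \sum u_ja_j=\alpha\}$. In these coordinates the
tangent cone of $P(\alpha)$ at the vertex with support $B$ is the positive orthant.
Hence $P(\alpha)$ is a nonsingular lattice polytope of dimension $r-\rho$.

Assume in addition that every index lies outside some member of $\mathcal B$. Then the
equations $u_j=0$ define the $r$ distinct facets of $P(\alpha)$. The associated toric
variety $X$ has $\mathrm{Pic}\,X=\Z^\rho$, and its invariant prime divisors have the
classes $a_j$. Its ample classes are the classes of type $\mathcal B$. Every
nonsingular projective toric variety arises in this way.

The monomials $x^u$ with $u\in P(\alpha)\cap\Z^r$ form a basis of the sections of
$\alpha$ over any field. Thus surjectivity of multiplication maps does not depend on
the field. We have $-K_X=\sum_j a_j$, and we write $\one=(1,\dots,1)$.

We use two vanishing theorems, both valid in every characteristic. If $n=\dim X$, then
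$H^i(\cO_X)=0$ for $i>0$, and $H^i(-L)=0$ for $i<n$ and $L$ ample.

\begin{lem}\label{l1}
Suppose that $\Gamma(L)\otimes\Gamma(L)\to\Gamma(2L)$ is surjective for every ample
$L$ on every nonsingular projective toric variety. Then so is
$\Gamma(L_1)\otimes\dots\otimes\Gamma(L_s)\to\Gamma(L_1+\dots+L_s)$ for any ample
$L_1,\dots,L_s$ on such a variety.
\end{lem}

{\it Proof.}
By induction we may take $s=2$. The variety $\mathbb P(L_1\oplus L_2)$ is nonsingular,
projective and toric, and $\cO(1)$ is ample on it. Its multiplication map in degree two
is graded by the torus of the fibres. The middle component has target
$\Gamma(L_1+L_2)$ and image $\Gamma(L_1)\cdot\Gamma(L_2)$.
\hfill $\Box$

\section{From a lattice point to a Fano variety.}\label{s2}

\begin{prop}\label{p1}
Let $\alpha_1,\alpha_2$ be ample on $X$, and let
$w\in P(\alpha_1+\alpha_2)\cap\Z^r$. Form the list in which each $a_j$ is repeated
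$w_j$ times. This list defines a nonsingular projective toric variety $X_w$ of
positive dimension, on which $\alpha_1,\alpha_2$ are ample and
$-K_{X_w}=\alpha_1+\alpha_2$. The number of squarefree monomials of class $\alpha_1$
on $X_w$ is
$$
N(w):=\sum_{u\in P(\alpha_1)\cap\Z^r,\ u\le w}\ \prod_j\binom{w_j}{u_j}.
$$
\end{prop}

{\it Proof.}
Let $\mathcal B$ be the type of the ample classes of $X$, and write $P'(\alpha)$ for
the polytopes of the new list. The smallest face of $P(\alpha_1+\alpha_2)$ containing
$w$ has a vertex. Hence the support of $w$ contains a member of $\mathcal B$.

A linearly independent subset of the new list contains at most one copy of each $a_j$.
So, for $\alpha$ ample on $X$, a vertex of $P'(\alpha)$ is given by a member
$B\in\mathcal B$ contained in the support of $w$, together with one copy of $a_j$ for
each $j\in B$. The resulting nonempty family $\mathcal B'$ does not depend on $\alpha$,
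and it consists of $\Z$-bases.

Suppose that an index of the new list belongs to every member of $\mathcal B'$. The
corresponding coordinate is then at least one at all vertices of $P'(\alpha_1)$ and of
$P'(\alpha_2)$. Each vertex of $P'(\alpha_1+\alpha_2)$ is a sum of two such vertices,
so the coordinate is at least two on this polytope. This is impossible, since
$\sum w_ja_j=\alpha_1+\alpha_2$ says that $\one\in P'(\alpha_1+\alpha_2)$.

Section~\ref{s1} now gives the variety $X_w$ and its canonical class. Its polytope has
a facet, so $\dim X_w\ge1$.

A squarefree monomial of class $\alpha_1$ is a choice of $u_j$ among the $w_j$ copies
of $a_j$ for each $j$, subject to $\sum u_ja_j=\alpha_1$. This gives the count.
\hfill $\Box$

\section{Frobenius on complete intersections.}\label{s3}

In this section $X$ is a nonsingular toric Fano variety of dimension $n$ over an
algebraically closed field $k$ of characteristic $p$. We assume that
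$-K_X=L_1+\dots+L_s$ with all $L_i$ ample and $s<n$. For $g\in\Gamma((1-p)K_X)$, let
$\tau(g)$ be the coefficient of $(x_1\cdots x_r)^{p-1}$ in $g$. For
$f_i\in\Gamma(L_i)$ we set
$$
h(f_1,\dots,f_s):=\tau\bigl((f_1\cdots f_s)^{p-1}\bigr),
$$
and we call $h$ the {\it Hasse invariant}.

\begin{lem}\label{l2}
For $g\in\Gamma((1-p)K_X)$, the $p$-linear endomorphism $\eta\mapsto g\eta^p$ of
$H^n(X,K_X)$ is nonzero if and only if $\tau(g)\ne0$.
\end{lem}

{\it Proof.}
By duality for the Frobenius morphism, the map is nonzero if and only if the Cartier
trace of $g$ in $\Gamma(\cO_X)=k$ is nonzero \cite[Section 1.3]{BK}.

Let $\Omega$ be the invariant volume form of the torus, and let $v_j$ be the primitive
ray generators of the fan. The monomial $x^u$ is the section
$\mathbf e(m)\Omega^{1-p}$, where $u_j=\langle m,v_j\rangle+p-1$. Its trace is
$\mathbf e(m/p)$ if $p$ divides $m$, and zero otherwise. If $p$ divides $m$, then
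$u_j\ge0$ forces $\langle m,v_j\rangle\ge0$ for all $j$, hence $m=0$. Thus only
$(x_1\cdots x_r)^{p-1}$ contributes to the trace.
\hfill $\Box$

\begin{prop}\label{p2}
Suppose that $Z=\{f_1=\dots=f_s=0\}$ has codimension $s$. Then $h^{n-s}(\cO_Z)=1$,
and $Z$ is weakly ordinary if and only if $h(f_1,\dots,f_s)\ne0$.
\end{prop}

{\it Proof.}
For $I\subset\{1,\dots,s\}$ put $L_I=\sum_{i\in I}L_i$ and $f_I=\prod_{i\in I}f_i$.
The Koszul complex with terms $\cO_X(-L_I)$ resolves $\cO_Z$.

If $I$ is nonempty and proper, then $\cO_X(-L_I)$ has no cohomology. Below degree $n$
this is the vanishing theorem. In degree $n$ the dual group is $\Gamma(-L_{I^c})=0$.
Since $n-s\ge1$ and $H^i(\cO_X)=0$ for $i>0$, the connecting maps give
$H^{n-s}(\cO_Z)\cong H^n(K_X)$.

The maps $\eta\mapsto f_I^{p-1}\eta^p$ on $\cO_X(-L_I)$ commute with the Koszul
differentials and lift the Frobenius of $\cO_Z$. So Frobenius acts on $H^n(K_X)$ by
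$\eta\mapsto(f_1\cdots f_s)^{p-1}\eta^p$, and Lemma~\ref{l2} applies.
\hfill $\Box$

\medskip
For the rest of the section let $p=s=2$. Write $f_1=\sum b_ux^u$ and
$f_2=\sum c_vx^v$. Then
\begin{equation}\label{e1}
h(f_1,f_2)=\sum_u b_u\,c_{\one-u},
\end{equation}
where $x^u$ runs over the squarefree monomials of class $L_1$. Thus $h$ is bilinear,
and its rank is the number of these monomials.

\begin{prop}\label{p3}
A nonsingular hypersurface $Y=\{f_1=0\}$ is Frobenius split if and only if the linear
form $h(f_1,\cdot)$ is nonzero.
\end{prop}

{\it Proof.}
The variety $Y$ is connected, and $K_Y=-L_2|_Y$. It is split if and only if Frobenius
$H^{n-1}(K_Y)\to H^{n-1}(2K_Y)$ is nonzero \cite[Section 1.3]{BK}. Consider the exact
sequences
$$
\begin{array}{c}
0\to\cO_X(K_X)\to\cO_X(-L_2)\to\cO_Y(K_Y)\to0,\\[3pt]
0\to\cO_X(K_X-L_2)\to\cO_X(-2L_2)\to\cO_Y(2K_Y)\to0.
\end{array}
$$
Squaring maps the first to the second, and it induces $\eta\mapsto f_1\eta^2$ on the
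left.

By the vanishing theorem, the connecting maps embed $H^{n-1}(K_Y)$ in $H^n(K_X)$ and
$H^{n-1}(2K_Y)$ in $H^n(K_X-L_2)$. The first embedding is an isomorphism of
one-dimensional spaces. So $Y$ is split if and only if $f_1\eta^2\ne0$ for a generator
$\eta$ of $H^n(K_X)$.

By Serre duality this means that $f_2f_1\eta^2\ne0$ for some $f_2\in\Gamma(L_2)$. We
conclude by Lemma~\ref{l2}.
\hfill $\Box$

\begin{prop}\label{p4}
If $f_1,f_2$ are defined over $\F_2$, then the number of their common zeros in
$X(\F_2)$ is congruent to $1+h(f_1,f_2)$ modulo two.
\end{prop}

{\it Proof.}
Each torus orbit has exactly one $\F_2$-point. So $X(\F_2)$ is in bijection with the
nonempty faces of the polytope of any ample class. By Euler's relation its cardinality
is odd.

A section defined over $\F_2$ has a well-defined value in $\F_2$ at such a point. A
monomial $x^u$ of ample class takes the value one exactly at the faces containing $u$.
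The polytope is simple, so there are $2^c$ such faces, where $c$ is the number of zero
coordinates of $u$. Hence the sum of $x^u$ over $X(\F_2)$ is one if $u\ge\one$, and
zero otherwise.

No monomial of class $L_1$ or $L_2$ has $u\ge\one$, because $-L_2$ and $-L_1$ have no
sections. The only such monomial of class $-K_X$ is $x^{\one}$. Therefore
$$
\sum_{X(\F_2)}(1+f_1)(1+f_2)=1+h(f_1,f_2)
$$
in $\F_2$. The left side counts the common zeros.
\hfill $\Box$

\section{Proof of Theorems.}\label{s4}

{\it Proof of Theorem~\ref{t2}.}
Set $X'=X_w\times\mathbb P^1\times\mathbb P^1$ and
$L'_i=\alpha_i\boxtimes\cO(1,1)$, where $\alpha_i$ is the class of $L_i$. By
Proposition~\ref{p1}, $\dim X'\ge3$, the $L'_i$ are ample, and $L'_1+L'_2=-K_{X'}$.
There are $4N(w)$ squarefree monomials of class $L'_1$. By (\ref{e1}) this is the rank
of $h$.

The image of the multiplication map is spanned by products of monomials. So it
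contains $x^w$ exactly when $N(w)>0$.
\hfill $\Box$

\medskip
{\it Proof of Theorem~\ref{t1}.}
Consider the following statement.
\begin{itemize}
\item[$(*)$] On every nonsingular toric Fano variety of dimension at least three with
$-K_X=2L$, there is a squarefree monomial of class $L$.
\end{itemize}
Ample line bundles on nonsingular toric varieties are very ample. By Bertini's theorem
their general members are nonsingular and meet in the expected codimension. So formula
(\ref{e1}) and Propositions~\ref{p3}, \ref{p2} and \ref{p4} show that each of (3), (4)
and (5) is equivalent to $(*)$.

Assume $(*)$. Apply the construction of Theorem~\ref{t2} with $L_1=L_2=L$, which gives
$L'_1=L'_2$. We find that every monomial of class $2L$ is a product of two monomials
of class $L$. Lemma~\ref{l1} then gives (1).

Assume (1). An interior lattice point of $2P$ is a sum of two lattice points of $P$,
and these cannot lie on a common facet. This is (2).

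Assume (2), and let $-K_X=2L$. The point $\one$ is interior to $2P(L)$. So there are
lattice points $u,v\in P(L)$ with $u+v\ge\one$. The vector $u+v-\one$ is a nonnegative
relation among the $a_j$, hence it is zero. Thus $x^u$ is squarefree, and $(*)$ holds.

Clearly (6) implies (4). Finally assume (1), and take $X$ and the $L_i$ as in (6). By
Lemma~\ref{l1} we can write $x_1\cdots x_r=m_1\cdots m_s$ with monomials
$m_i\in\Gamma(L_i)$. Then $h(m_1,\dots,m_s)=1$ in every characteristic. So the
polynomial $h$ does not vanish at general $(f_1,\dots,f_s)$, and Proposition~\ref{p2}
gives (6).
\hfill $\Box$

\begin{rmk}
The equivalence does not preserve dimension, since $\dim X_w=\sum_j w_j-\rho$. To
deduce Oda's conjecture in one fixed dimension by this route, one needs {\rm (4)} in
unbounded dimension.
\end{rmk}

\section{Application.}\label{s5}

The change of dimension is useful in the opposite direction. We use the theorem that
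every ample line bundle on a nonsingular projective toric variety of dimension at most
three is normally generated (\cite{K}, \cite[Theorem 1]{CL}).

\begin{prop}\label{p5}
Let $X$ be a nonsingular toric Fano variety of Picard number $\rho$ and of any
dimension. Assume that its invariant prime divisors represent at most $\rho+3$
distinct classes. Let $-K_X=(d_1+\dots+d_s)L$ with $L$ ample, all $d_i\ge1$ and
$s<\dim X$. Then, in every positive characteristic, the intersection of general
members of $|d_1L|,\dots,|d_sL|$ is weakly ordinary.
\end{prop}

{\it Proof.}
Let $b_1,\dots,b_t$ be the distinct classes, and let $w_1,\dots,w_t$ be their
multiplicities. Write $\bar P$ for the polytope of $L$ with respect to the list
$b_1,\dots,b_t$.

Choosing one divisor in each class identifies $\bar P$ with a face of $P(L)$. This
face is nonempty, and the supports of its vertices index $\Z$-bases. Hence $\bar P$ is
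a nonsingular lattice polytope of dimension $t-\rho\le3$.

The vector $w$ is a lattice point of $(d_1+\dots+d_s)\bar P$. By the theorem quoted
above, $w=u^{(1)}+\dots+u^{(s)}$ with lattice points $u^{(i)}\in d_i\bar P$.

For each $j$, divide the $w_j$ variables of class $b_j$ into groups of sizes
$u^{(1)}_j,\dots,u^{(s)}_j$. This gives $x_1\cdots x_r=m_1\cdots m_s$ with monomials
$m_i\in\Gamma(d_iL)$. Hence $h(m_1,\dots,m_s)=1$,  and Proposition~\ref{p2} completes
the proof.
\hfill $\Box$

\medskip
By Proposition~\ref{p1}, the hypothesis on the classes holds for every $X_w$ obtained
from a nonsingular polarized toric 3-fold $(X,L)$ and a monomial $x^w$ of class $2L$.
These varieties have unbounded dimension and unbounded Picard number.

\end{document}
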